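\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Zp}{\mathbb{Z}^+}

\begin{document}

\title[A short proof of $N$-site localisation]{A short proof of $N$-site localisation in the Bouchaud trap model with slowly varying traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croydon and Muirhead proved that the one-sided Bouchaud trap model with slowly varying traps localises almost surely on exactly $N$ sites, where $N$ is determined by the tail of the trap distribution. We give a short, self-contained proof of their theorem. All the estimates on the walk come from the monotonicity of its density and one integral identity, and the landscape is controlled by moment bounds at dyadic depths. The argument needs no regularity beyond slow variation, and it identifies the number of localisation sites in the boundary cases that were previously excluded.
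\end{abstract}
\maketitle

\section{Introduction}

This note concerns the number of sites that carry the law of the Bouchaud trap model (BTM) on $\Zp=\{0,1,2,\ldots\}$ at large times. Let $\sigma=(\sigma_x)_{x\in\Zp}$ be i.i.d.\ strictly positive random variables with law $\PP$; we call $\sigma_x$ the depth of the trap at $x$. Given $\sigma$, the BTM is the continuous-time Markov chain $(X_t)_{t\ge0}$ that starts at $0$ and jumps from $x$ to each of its neighbours in $\Zp$ at rate $1/(2\sigma_x)$. Its quenched law is written $P_\sigma$. We assume throughout that
\[ L(u):=1/\PP(\sigma_0>u) \]
is finite and slowly varying, meaning that $L(uv)/L(u)\to1$ as $u\to\infty$ for every $v>0$.

\subsection{Localisation in the BTM}

Muirhead \cite{Mui} showed that, with such traps, the BTM on $\mathbb{Z}$ localises on two sites in $\PP$-probability. On $\Zp$ one site suffices in this sense \cite{CM}. Almost sure statements are more delicate, since they are sensitive to rare clusters of traps of similar depth. Croydon and Muirhead \cite{CM} asked how small a $\sigma$-measurable set $\Gamma_t$ can be if
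\begin{equation}\label{eq:loc}
\lim_{t\to\infty}P_\sigma(X_t\in\Gamma_t)=1\qquad\PP\text{-almost surely},
\end{equation}
and found that any integer $N\ge2$ can be the answer.

Their proof, the only earlier one we know of, is organised around the record traps. The upper bound uses almost sure estimates for records and for the sum/max ratio, a localisation set built by chaining, and a separate count of its elements. The lower bound uses a favourable event with eight parameters and a mixing-time estimate for an auxiliary chain. The proof below needs no records, auxiliary chains or mixing times.

\subsection{Main results}

We begin with the hypotheses of \cite{CM}, normalised as in Section 1.2 of that paper. (Statements in \cite{CM} are numbered as in its arXiv version.)

\begin{assumption}[Second-order slow variation]\label{as:1}
The function $L$ is continuous, and there is a function $g$, eventually decreasing to $0$, such that
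\begin{equation}\label{eq:so}
\lim_{u\to\infty}\frac{L(uv)/L(u)-1}{g(u)}=\log v\qquad\text{for all }v>0.
\end{equation}
\end{assumption}

With $L^{-1}$ the right-continuous inverse of $L$, put $d:=g\circ L^{-1}$ and
\[ N:=\min\Big\{\ell\ge2:\ \sum_n\big(d(e^n)\log n\big)^{\ell-1}<\infty\Big\},\qquad\min\emptyset:=\infty. \]

\begin{assumption}[No boundary cases]\label{as:2}
We have $N<\infty$, and
\[ \text{(a)}\ \ \sum_n d(e^n)^{N-2}=\infty,\qquad\text{(b)}\ \ \sum_n d(e^n)^{N-1}(\log n)^N<\infty. \]
\end{assumption}

Our aim is to prove the following result.

\begin{theorem}[$N$-site localisation {\cite[Theorem 1.3]{CM}}]\label{thm:main}
Under Assumption \ref{as:1}, \eqref{eq:loc} holds for some $\sigma$-measurable sets $\Gamma_t$ with $|\Gamma_t|\le N$. Under Assumptions \ref{as:1} and \ref{as:2}, it fails for every choice of sets with $|\Gamma_t|<N$.
\end{theorem}

It turns out to be easier to prove a sharper statement, which involves neither assumption. For $k\ge0$ write
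\[ L_k:=L(2^k),\qquad q_k:=\PP\big(\sigma_0\le2^{k+1}\,\big|\,\sigma_0>2^k\big)=1-L_k/L_{k+1}. \]

\begin{theorem}[Series criterion]\label{thm:series}
Let $m\ge1$ be an integer.
\begin{enumerate}
\item[(i)] If $\sum_kq_k^m<\infty$, then \eqref{eq:loc} holds for some $\sigma$-measurable sets $\Gamma_t$ with $|\Gamma_t|\le m$.
\item[(ii)] If $\sum_kq_k^m=\infty$, then almost surely there are times $s_i\to\infty$ and sets $B_i$ of $m$ sites such that
\[ \max_{x\in B_i}\Big|P_\sigma(X_{s_i}=x)-\frac1{m+1}\Big|\to0. \]
In particular, \eqref{eq:loc} fails for every choice of sets with $|\Gamma_t|\le m$.
\end{enumerate}
\end{theorem}

Thus the exact number of localisation sites is
\[ N_*:=\min\Big\{m\ge1:\ \sum_kq_k^m<\infty\Big\}. \]
Note that $N_*\ge2$, because $\prod_k(1-q_k)=0$. The criterion also gives the second main result of \cite{CM}, Theorem 1.4 there, for every slowly varying tail.

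\begin{corollary}[Most favoured site]\label{cor:fav}
Almost surely, with $1/\infty:=0$,
\[ \liminf_{t\to\infty}\,\sup_xP_\sigma(X_t=x)=\frac1{N_*},\qquad\limsup_{t\to\infty}\,\sup_xP_\sigma(X_t=x)=1. \]
\end{corollary}

\begin{remark}
Under Assumption \ref{as:1}, $N_*$ is obtained by deleting the factor $\log n$ from the definition of $N$ (Lemma \ref{lem:compare}). So the logarithms and Assumption \ref{as:2}(b) can be dropped, a possibility raised in \cite[Remark 1.5]{CM}. If $L(u)=\exp\{(\log(1+u))^\gamma\}$ with $\gamma\in(0,1)$, then $q_k$ is of order $k^{\gamma-1}$ and $N_*=1+\lfloor1/(1-\gamma)\rfloor$, which takes every value in $\{2,3,\ldots\}$.
\end{remark}

\begin{remark}
The series $\sum_kq_k^m$ is due to Pruitt \cite{Pru}. He showed that the ratio of the maximum to the sum of an i.i.d.\ sequence has almost sure $\liminf$ equal to $1/r$ exactly when $\sum_kq_k^r=\infty$ and $\sum_kq_k^{r+1}<\infty$. We do not use his theorem. From \cite{Mui,CM} we take the matching of a depth $u$ with the time $uL(u)$. From \cite{CM} we also take the underlying picture: the mass is shared between $N-1$ traps of similar depth and the region beyond them, and each deep trap limits how much further the walk can go. No result of these papers is used. Apart from basic Markov chain theory, we rely only on the Kochen--Stone inequality and the Hewitt--Savage law, both stated in Section \ref{sec:fav}.
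\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:walk} treats the walk in a fixed landscape, and Section \ref{sec:iid} contains three elementary lemmas on i.i.d.\ sequences. In Section \ref{sec:upper} we prove Theorem \ref{thm:series}(i), by bounding the mass outside $m$ sites by a trimmed sum of conditionally independent weights. In Section \ref{sec:fav} we prove Theorem \ref{thm:series}(ii) and deduce the remaining results.

\section{The walk in a fixed trapping landscape}\label{sec:walk}

In this section $\sigma$ is deterministic. The jump chain of $X$ is a reflected simple random walk, which is recurrent, so $X$ does not explode. By detailed balance, $X$ is reversible with respect to the measure $\sigma$. Set
\[ p_t(x):=\frac{P_\sigma(X_t=x)}{\sigma_x},\qquad F_t(x):=P_\sigma(X_t\ge x),\qquad S_n:=\sum_{0\le x<n}\sigma_x. \]

\subsection{Monotonicity and flux}

The monotonicity in $x$ below is a standard property of birth-and-death chains; compare \cite[Lemma 4.1]{DLP}. The identity is a discrete Tanaka formula, taken in expectation.

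\begin{lemma}[Flux identity]\label{lem:flux}
The density $p_t(x)$ is non-increasing in $x$. As functions of $t$, $F_t(x)$ is non-decreasing and $p_t(0)$ is non-increasing. For integers $0\le a\le b$,
\begin{equation}\label{eq:flux}
\int_0^t\big(p_s(a)-p_s(b)\big)\,ds=2\sum_{a<x\le b}F_t(x).
\end{equation}
\end{lemma}

\begin{proof}
By reversibility, $\sigma_0p_t(x)$ is the probability that the chain started at $x$ is at $0$ at time $t$. Run chains from $x$ and $x+1$ independently until they meet, and together afterwards. They cannot cross, so the lower one is at $0$ whenever the upper one is. Hence $p_t(x+1)\le p_t(x)$.

The forward equations read $\partial_tP_\sigma(X_t=y)=\frac12\sum_{z\sim y}(p_t(z)-p_t(y))$, where $z$ runs over the neighbours of $y$ in $\Zp$. Summing over $y<x$ gives, for $x\ge1$,
\[ 2\,\partial_tF_t(x)=p_t(x-1)-p_t(x)\ge0. \]
So $F_t(x)$ is non-decreasing in $t$, and $p_t(0)=(1-F_t(1))/\sigma_0$ is non-increasing. Integrating in time and summing over $a<x\le b$ yields \eqref{eq:flux}.
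\end{proof}

\subsection{Upper and lower bounds on the mass}

The first estimate below is an on-diagonal bound of resistance--volume type, as in \cite[Proposition 4.1]{Kum}; such bounds were applied to the BTM in \cite{CMreg}. The second is a version of \cite[Proposition 2.2]{CM}.

\begin{proposition}[Upper bounds]\label{prop:ub}
For $t>0$, $x\in\Zp$ and integers $0\le a<b$,
\[ p_t(x)\le\frac1{\sigma_a}+\frac{2a}t,\qquad F_t(b)\le\frac{t}{2\sigma_a(b-a)}. \]
\end{proposition}

\begin{proof}
We have $p_s(a)\le1/\sigma_a$ for all $s$. By monotonicity, and \eqref{eq:flux} for the pair $(0,a)$,
\[ t\,p_t(x)\le\int_0^tp_s(0)\,ds\le\int_0^tp_s(a)\,ds+2a\le\frac t{\sigma_a}+2a. \]
For the pair $(a,b)$, \eqref{eq:flux} gives $2(b-a)F_t(b)\le\int_0^tp_s(a)\,ds\le t/\sigma_a$.
\end{proof}

The next result takes the place of a mixing-time estimate. It finds a time at which the density is nearly flat on $[0,n]$, while a prescribed amount of mass has left $[0,n)$.

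\begin{proposition}[Lower bound]\label{prop:lb}
Suppose $\sigma$ is unbounded. Let $n,K$ be positive integers, let $0<\theta<1-1/K$, and put $b:=(K^2+1)n$. Then there is a time $t\ge2\theta\sigma_0n$ at which $F_t(n)\ge\theta$ and
\[ P_\sigma(X_t=x)\ge\frac{1-\theta-1/K}{1+1/K}\cdot\frac{\sigma_x}{S_b}\qquad\text{for all }x\le n. \]
\end{proposition}

\begin{proof}
Since $\sigma$ is unbounded, Proposition \ref{prop:ub} shows that $p_t(x)\to0$ as $t\to\infty$. So for each $x\ge1$, $F_t(x)$ increases continuously from $0$ to $1$. Choose $r,r'$ with $F_r(n)=\theta$ and $F_{r'}(b)=\theta+1/K$. Then $r<r'$, and $F_{r'}(x)-F_r(x)\ge1/K$ for $n<x\le b$. Applying \eqref{eq:flux} at these two times, to the pairs $(0,n)$ and $(n,b)$, we get
\[ \int_r^{r'}\big(p_s(0)-p_s(n)\big)\,ds\le2n,\qquad\int_r^{r'}p_s(n)\,ds\ge\frac{2(b-n)}K=2Kn. \]
Hence $p_t(0)\le(1+1/K)\,p_t(n)$ for some $t\in[r,r']$. At this time, for $x\le n$,
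\[ 1-\theta-1/K\le P_\sigma(X_t<b)\le S_b\,p_t(0)\le(1+1/K)\,S_b\,p_t(x). \]
Finally, $\theta\le F_t(n)\le t/(2\sigma_0n)$ by Proposition \ref{prop:ub}.
\end{proof}

\section{Sequences with a slowly varying tail}\label{sec:iid}

In this section we bound a trimmed sum, estimate the contribution of traps near a given depth, and compare the series that define $N$ and $N_*$.

\begin{lemma}[Trimmed sums]\label{lem:trim}
Let $W_1,\ldots,W_n$ be independent and non-negative, with $n\ge m$. Let $T$ be their sum after the $m-1$ largest terms are removed. Then $\EE[T^m]\le(\sum_i\EE[W_i])^m$.
\end{lemma}

\begin{proof}
Removing any $m-1$ or fewer terms leaves a sum of at least $T$. Summing successively over $i_m,\ldots,i_1$, we therefore find that
\[ \sum_{i_1,\ldots,i_m\text{ distinct}}W_{i_1}\cdots W_{i_m}\ge T^m. \]
Take expectations, use independence, and then drop the condition of distinctness.
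\end{proof}

For a fixed $\alpha\in(0,1]$, define
\[ \eta_k:=L_k\,\EE\big[\min\{\sigma_0/2^k,\,2^k/\sigma_0\}^\alpha\big]. \]
Restricting the expectation to either side of $2^k$ gives
\begin{equation}\label{eq:eta}
\EE\big[\sigma_0/2^k;\ \sigma_0\le2^k\big]\le\eta_k/L_k,\qquad\EE\big[(2^k/\sigma_0)^\alpha\,\big|\,\sigma_0>2^k\big]\le\eta_k.
\end{equation}

\begin{lemma}[Traps near a given depth]\label{lem:eta}
We have $\eta_k\to0$. If $\sum_kq_k^m<\infty$, then $\sum_k\eta_k^m<\infty$.
\end{lemma}

\begin{proof}
Put $\rho:=2^{-\alpha/2}<1$. As $(L_k)$ is non-decreasing and $L_{k+1}/L_k\to1$, there is a constant $C$ with $L_k/L_j\le C\rho^{-|k-j|}$ for all $j,k\ge0$. The event $\{2^j<\sigma_0\le2^{j+1}\}$ has probability $q_j/L_j$, and on it the minimum in the definition of $\eta_k$ is at most $2^{1-|k-j|}$. On $\{\sigma_0\le1\}$ the minimum is at most $2^{-k}$. Hence
\[ \eta_k\le CL_0\,\rho^k+2C\sum_{j\ge0}\rho^{|k-j|}q_j. \]
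Now $q_j\to0$, and convolution with a summable sequence preserves both convergence to zero and membership of $\ell^m$.
\end{proof}

\begin{lemma}[Comparison of series]\label{lem:compare}
Under Assumption \ref{as:1}, for each $m\ge1$, the series $\sum_kq_k^m$ and $\sum_nd(e^n)^{m-1}$ converge or diverge together.
\end{lemma}

\begin{proof}
Put $\lambda_k:=\log L_k$. Taking $v=2$ and $v=1/2$ in \eqref{eq:so} gives
\[ \lambda_{k+1}-\lambda_k\sim q_k\sim g(2^k)\log2\sim g(2^{k+1})\log2. \]
If $\lambda_k\le s<\lambda_{k+1}$, then $L^{-1}(e^s)\in[2^k,2^{k+1}]$, so $g(2^{k+1})\le d(e^s)\le g(2^k)$ for large $k$. Thus
\[ \int_{\lambda_k}^{\lambda_{k+1}}d(e^s)^{m-1}\,ds\sim(\log2)^{1-m}q_k^m. \]
Sum over $k$ and apply the integral test, noting that $d$ is eventually non-increasing.
\end{proof}

\section{Quenched localisation on $m$ sites}\label{sec:upper}

In this section we prove Theorem \ref{thm:series}(i). Fix $m\ge1$ and take $\alpha:=1/(4m)$. The localisation set will be constant between consecutive times $t_k:=2^kL_k$. We consider only $k$ so large that $L_k\ge2$ and $t_{k+1}\le4t_k$.

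\subsection{Construction of the set}

Given $k$, call a site $x$ \emph{deep} if $\sigma_x>2^k$, and \emph{shallow} otherwise. Let $z_1<z_2<\cdots$ be the deep sites, and let $D_j:=z_{j+1}-z_j$. Give each site $x<z_{m+1}$ the weight
\[ w_x:=\begin{cases}\sigma_x/2^k,&\text{if $x$ is shallow},\\[2pt]\big(t_k/(\sigma_{z_j}D_j)\big)^\alpha,&\text{if }x=z_j.\end{cases} \]
The weight of a shallow site will control the mass on it, and the weight of a deep site will control the mass that reaches the next deep site.

Let $H$ consist of the $m-1$ sites of largest weight, with ties broken to the left, and let $T_k$ be the total weight of the other sites in $[0,z_{m+1})$. At least one of $z_1,\ldots,z_m$ is not in $H$; let $z_J$ be the first such site. Define
\[ \Gamma_t:=H\cup\{z_J\}\qquad\text{for }t_k\le t<t_{k+1}, \]
and set $\Gamma_t:=\{0\}$ for the bounded range of times not covered. By construction $|\Gamma_t|\le m$.

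\subsection{The mass outside the set}

We bound this mass first for a given landscape, and then on average.

\begin{lemma}[Pointwise bound]\label{lem:point}
For $t_k\le t<t_{k+1}$,
\[ P_\sigma(X_t\notin\Gamma_t)\le R_k:=2(1+z_1/L_k)\,T_k. \]
\end{lemma}

\begin{proof}
Every site $x<z_{J+1}$ outside $\Gamma_t$ is shallow and is not in $H$. For such a site, the first bound of Proposition \ref{prop:ub} with $a=z_1$ gives
\[ P_\sigma(X_t=x)\le\sigma_x\big(2^{-k}+2z_1/t_k\big)=(1+2z_1/L_k)\,w_x. \]
The second bound, with $a=z_J$ and $b=z_{J+1}$, gives
\[ P_\sigma(X_t\ge z_{J+1})\le\min\Big\{1,\frac{2t_k}{\sigma_{z_J}D_J}\Big\}\le2w_{z_J}. \]
All of these weights are distinct terms of $T_k$, so adding the bounds proves the lemma.
\end{proof}

\begin{lemma}[Moment bound]\label{lem:moment}
There is a constant $C$, depending only on $m$, such that $\EE[R_k^m]\le C\eta_k^m$.
\end{lemma}

\begin{proof}
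Condition on $Z:=(z_1,\ldots,z_{m+1})$. The depths $(\sigma_x)_{x<z_{m+1}}$ remain independent, each being conditioned only to be deep or to be shallow. So the weights are conditionally independent. By \eqref{eq:eta} and $L_k\ge2$,
\[ \EE[w_x\,|\,Z]\le2\eta_k/L_k\quad\text{for shallow }x,\qquad\EE[w_{z_j}\,|\,Z]\le\eta_k(L_k/D_j)^\alpha. \]
Put
\[ Y:=2+\frac{2z_{m+1}}{L_k}+\sum_{j=1}^m\Big(\frac{L_k}{D_j}\Big)^\alpha. \]
The conditional means of the weights sum to at most $\eta_kY$, and $R_k\le YT_k$. Lemma \ref{lem:trim} therefore gives $\EE[R_k^m\,|\,Z]\le\eta_k^mY^{2m}$.

It remains to bound $\EE[Y^{2m}]$. The variables $z_1+1,D_1,\ldots,D_m$ have sum $z_{m+1}+1$, and each is geometric on $\{1,2,\ldots\}$ with mean $L_k$. Such a variable $D$ satisfies
\[ \PP(D>1+yL_k)\le e^{-y},\qquad\PP(D\le yL_k)\le y\qquad(y>0). \]
So every positive moment of $D/L_k$ is bounded uniformly in $k$, and $\EE[(L_k/D)^{1/2}]\le2$. Since $2m\alpha=1/2$, Minkowski's inequality completes the proof.
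\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(i)]
Lemmas \ref{lem:eta} and \ref{lem:moment} give $\EE[\sum_kR_k^m]<\infty$. Hence $R_k\to0$ almost surely, and \eqref{eq:loc} follows from Lemma \ref{lem:point}.
\end{proof}

\begin{remark}\label{rem:prob}
For any slowly varying tail, the construction with $m=1$ gives $\EE[R_k]\le C\eta_k\to0$. This is localisation on one site in probability, which is \cite[Theorem 1.1]{CM}.
\end{remark}

\section{Balanced localisation and the most favoured site}\label{sec:fav}

In this section we prove Theorem \ref{thm:series}(ii). In view of Proposition \ref{prop:lb}, we only need to find long initial stretches of the landscape whose total depth comes almost entirely from $m$ nearly equal traps.

\subsection{The favourable event}

Fix an integer $K\ge3$. Divide $(2^k,2^{k+1}]$ into $K$ intervals of equal length, and let $I_k=(a_k,a_k+2^k/K]$ be one to which $\sigma_0$ is most likely to belong. Put
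\[ \pi_k:=\PP(\sigma_0\in I_k)\ge\frac{q_k}{KL_k},\qquad n_k:=\lceil L_k\rceil,\qquad b_k:=(K^2+1)n_k. \]
Let $\mathcal{E}_k$ be the event that there is a set $B\subseteq[0,n_k)$ of $m$ sites such that
\[ \sigma_x\in I_k\ \text{ for all }x\in B,\qquad\sum_{x<b_k,\ x\notin B}\sigma_x\le2^k/K. \]
Such a set is unique, as it consists of the sites $x<b_k$ with $\sigma_x>2^k$. Since $a_k\ge2^k$, on $\mathcal{E}_k$ we have $S_{b_k}\le a_k(m+(m+1)/K)$, and so
\begin{equation}\label{eq:share}
\frac{\sigma_x}{S_{b_k}}\ge\frac1{m+(m+1)/K}\qquad\text{for all }x\in B.
\end{equation}

We shall use two classical results. The Kochen--Stone inequality \cite{KS} says that events $A_k$ with $\sum_k\PP(A_k)=\infty$ satisfy
\[ \PP(A_k\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\big(\sum_{k\le n}\PP(A_k)\big)^2}{\sum_{j,k\le n}\PP(A_j\cap A_k)}. \]
The Hewitt--Savage law \cite{HS} says that an event determined by an i.i.d.\ sequence has probability $0$ or $1$ if it is invariant under all permutations of finitely many coordinates.

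\begin{lemma}[Recurrence of the favourable event]\label{lem:io}
If $\sum_kq_k^m=\infty$, then almost surely $\mathcal{E}_k$ occurs for infinitely many $k$.
\end{lemma}

\begin{proof}
Put $\mu_k:=(n_k\pi_k)^m\ge(q_k/K)^m$, so that $\sum_k\mu_k=\infty$. If all the depths in $[0,b_k)$ are at most $2^k$, then $S_{b_k}=\sum_{x<b_k}\sigma_x\mathbf{1}_{\{\sigma_x\le2^k\}}$. Applying Markov's inequality to the latter sum, and then \eqref{eq:eta} and Lemma \ref{lem:eta}, we obtain
\[ \PP(S_{b_k}\le2^k/K)\ge(1-1/L_k)^{b_k}-Kb_k\eta_k/L_k\longrightarrow e^{-(K^2+1)}. \]
Hence there is a $c>0$ such that, for all large $k$,
\[ \PP(\mathcal{E}_k)=\binom{n_k}m\pi_k^m\,\PP(S_{b_k-m}\le2^k/K)\ge c\mu_k. \]
For $j\ne k$ the intervals $I_j$ and $I_k$ are disjoint. So on $\mathcal{E}_j\cap\mathcal{E}_k$ the two sets of $m$ sites are disjoint, and a union bound over these sets gives, for large $j\neq k$,
\[ \PP(\mathcal{E}_j\cap\mathcal{E}_k)\le\mu_j\mu_k\le c^{-2}\,\PP(\mathcal{E}_j)\,\PP(\mathcal{E}_k). \]
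By the Kochen--Stone inequality, $\mathcal{E}_k$ occurs infinitely often with probability at least $c^2$. A permutation of finitely many sites leaves $\mathcal{E}_k$ unchanged once they all lie in $[0,n_k)$. By the Hewitt--Savage law, the probability is therefore $1$.
\end{proof}

\subsection{Completion of the proofs}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:series}(ii)]
Almost surely, $\sigma$ is unbounded and the conclusion of Lemma \ref{lem:io} holds for every $K\ge3$. Fix such a landscape and set $\theta:=1/(m+1)$. For each $K$, choose $k$ such that $\mathcal{E}_k$ holds and $n_k\ge K$, and let $B_K$ be the corresponding set of sites. Proposition \ref{prop:lb} with $n=n_k$, combined with \eqref{eq:share}, provides a time $s_K\ge2\theta\sigma_0K$ at which
\[ P_\sigma(X_{s_K}\in B_K)\le1-\theta=m\theta,\qquad\min_{x\in B_K}P_\sigma(X_{s_K}=x)\ge\frac{1-\theta-1/K}{(1+1/K)(m+(m+1)/K)}. \]
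The last expression tends to $\theta$ as $K\to\infty$. As the $m$ masses sum to at most $m\theta$, all of them tend to $\theta$.

A set of at most $m$ sites either equals $B_K$ or omits a site of $B_K$. In both cases its mass at time $s_K$ is at most $1-\theta+o(1)$, so \eqref{eq:loc} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $N=\infty$, take $\Gamma_t=\Zp$. Otherwise $\sum_nd(e^n)^{N-1}<\infty$ by the definition of $N$, so $\sum_kq_k^N<\infty$ by Lemma \ref{lem:compare}. Theorem \ref{thm:series}(i) with $m=N$ gives the first claim. By the same lemma, Assumption \ref{as:2}(a) implies $\sum_kq_k^{N-1}=\infty$. Theorem \ref{thm:series}(ii) with $m=N-1$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fav}]
If $N_*<\infty$, Theorem \ref{thm:series}(i) shows that the $\liminf$ is at least $1/N_*$. For any $1\le m<N_*$, at the times $s_i$ of Theorem \ref{thm:series}(ii) each site of $B_i$ has mass $1/(m+1)+o(1)$, and so does the whole complement of $B_i$. So the $\liminf$ is at most $1/(m+1)$ for every such $m$, and hence at most $1/N_*$. The $\limsup$ statement follows from Remark \ref{rem:prob} by passing to an almost surely convergent subsequence.
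\end{proof}

\end{document}
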